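\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Em}{E_{\max}}
\newcommand{\Pinf}{P_\infty}
\newcommand{\PV}{\operatorname{PV}}

\title{\bfseries Complexity Equals Anything and the Singularity Transition\\ in Causal Nonlinear Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when complexity-equals-anything observables distinguish timelike from spacelike singularities. Our results hold for the electric AdS black holes of every causal nonlinear electrodynamics, with any of the three horizon topologies. We solve the maximization over hypersurfaces exactly, at all boundary times. A bounded Weyl weight then gives an order parameter: its rescaled growth rate tends to a universal constant times $\max(M-\cE,0)$, where $M$ is the mass and $\cE$ the electromagnetic self-energy. For weights built from the electromagnetic field we find a sharp alternative. Either the complexity is infinite throughout the Schwarzschild-like phase, or there are black holes with opposite singularity types and identical complexity at all times. In generalized Born--Infeld theory the stress trace is of the first kind and the on-shell Lagrangian of the second. As the inner horizon shrinks to zero, the Weyl complexity takes a universal form with a cusp at zero time. For power-law strong-field behavior we obtain the critical exponents and amplitudes of the growth rate. The Weyl and stress-trace exponents obey $\zeta_W=2+3\zeta_T$.
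\end{abstract}

\tableofcontents

\section{Introduction}

The bridge of a two-sided AdS black hole keeps growing long after the boundary theory has thermalized \cite{HartmanMaldacena}. Holographic complexity relates this growth to the volume of a maximal slice \cite{Susskind,StanfordSusskind} or to the action of the Wheeler--DeWitt patch \cite{Brown}. The complexity-equals-anything (CEA) proposal enlarges the first prescription by weighting the volume with a local scalar \cite{Belin1,Belin2}. Since the weight can favor regions of large curvature, one may hope to learn from it what kind of singularity ends the interior.

Several results support this hope. J{\o}rstad, Myers and Ruan observed that a Weyl-squared weight drives the maximal slice onto the Schwarzschild singularity, where the observable diverges, and that Reissner--Nordstr\"om interiors are probed only down to the inner horizon \cite{JMR}. They controlled the divergence with a higher-curvature term. The late-time rate then scales as the power $-3/4$ of its coefficient, as also found for a multi-horizon black hole \cite{JiangLiu}. Transitions between extremal branches, and the nonsmooth neutral limit of a charged black hole, were studied in Refs.~\cite{WangJiangLiu,JiangWangLiu}.

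Nonlinear electrodynamics (NLED) makes the question precise, because both kinds of singularity occur in one theory at one charge. Causality permits at most two horizons, and the inner one disappears when the mass $M$ reaches the electromagnetic self-energy $\cE$ \cite{Hale,RTBH}. The action growth of Born--Infeld black holes has been computed in both phases \cite{CaiSasakiWang,TaoWangYang}. The closest work to ours is that of Imani, Babaei-Aghbolagh, Babaei Velni and Mohammadi Mozaffar \cite{Imani}. For generalized Born--Infeld (GBI) theory they showed that the effective potentials of the Lagrangian, stress-trace and Weyl weights change sign near $r=0$ at $M=\cE$. They took this as an indication that CEA probes the type of singularity.

Three issues remain. First, a potential is not an observable, and its negative part near $r=0$ lies behind the inner horizon, which no anchored slice reaches. Second, complexity is a global maximum. Ref.~\cite{Imani} left open which branch attains it, and its late-time curves include modeled continuations. Third, the analysis concerns a single theory.

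Our goal is to settle these issues for the observable itself and for every causal NLED. We obtain four results.
\begin{enumerate}
\item For any positive weight, the complexity at every time is the Legendre transform of an explicit radial integral, Eq.~\eqref{eq:legendre}.
\item A bounded Weyl weight measures $\max(M-\cE,0)$ at every positive time and separates all three types of singularity, Eq.~\eqref{eq:order}.
\item A weight built from the electromagnetic field detects the transition if and only if it is not bounded by a multiple of $D^{3/4}$ at large electric displacement $D$. The indication of Ref.~\cite{Imani} is correct for the stress-trace and Weyl weights, but fails for the GBI Lagrangian.
\item The transition has a universal time dependence, Eq.~\eqref{eq:universal}, and critical exponents that measure the strong-field behavior of the theory, Eq.~\eqref{eq:exponents}.
\end{enumerate}

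Section~\ref{sec:nled} introduces the solutions and Section~\ref{sec:geometry} examines their singularities. We solve the maximization in Section~\ref{sec:max} and compare weights in Section~\ref{sec:weights}. Section~\ref{sec:critical} treats the critical behavior, and Section~\ref{sec:conclusion} contains our conclusions.

\section{Causal nonlinear electrodynamics and its black holes}
\label{sec:nled}

\subsection{Hamiltonian form of the matter theory}

We set the AdS radius to one and use the action
\begin{equation}
I=\frac1{16\pi G_N}\int\dd^4x\,\sqrt{-g}\,\left(R+6+4\cL\right).
\end{equation}
In the electric sector, $D=\partial\cL/\partial E$ and the energy density is $\cH(D)=DE-\cL$, so that $E=\cH'(D)$. We take $\cH$ to be smooth for all $D\geq0$, with
\begin{equation}
\cH=\tfrac12\ee^{-\gamma}D^2+O(D^4),\quad\gamma\geq0,
\qquad\qquad
0<E'(D)\leq\frac ED .
\label{eq:causal}
\end{equation}
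The inequalities are necessary for causality in any theory with a weak-field limit. Conversely, every function obeying Eq.~\eqref{eq:causal} is the electric sector of a causal self-dual theory \cite{RTSD,RTBH}. Below, a causal theory means one that obeys Eq.~\eqref{eq:causal}.

Since $E$ increases and $E/D$ does not, integration gives $\cH<DE\leq2\cH$ for $D>0$. Hence
\begin{equation}
0<\cL\leq\cH\leq\tfrac12D^2,
\qquad
\cH/D\ \text{ increases to }\ \Em\equiv\lim_{D\to\infty}E\in(0,\infty].
\label{eq:basic}
\end{equation}
GBI theory \cite{Bandos} has $\cH=\big(\sqrt{1+\lambda\ee^{-\gamma}D^2}-1\big)/\lambda$, for which $\Em$ is finite and $\cL<1/\lambda$.

\subsection{Electric topological solutions}

For charge $Q>0$ and horizon curvature $k=1,0,-1$, the solution has $D=Q/r^2$ and
\begin{equation}
\dd s^2=-f\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Omega_{k,2}^2,
\qquad
f=k+r^2-\frac{2m(r)}{r},
\qquad
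m(r)=M-\int_r^\infty s^2\cH\,\dd s .
\label{eq:metric}
\end{equation}
We consider black holes whose outer horizon $r_h$ is a simple zero of $f$. Note that $m'=r^2\cH$ and $m''=-2r\cL$.

The negative trace of the stress tensor is
\begin{equation}
X_T=2(\cH-\cL)=2(2\cH-DE)\geq0 .
\label{eq:XT}
\end{equation}
The square of the Weyl tensor is $X_W=(r^2f''-2rf'+2f-2k)^2/(3r^4)$. Substituting Eq.~\eqref{eq:metric} gives
\begin{equation}
X_W=\frac{48\,n^2}{r^6},
\qquad
n=m-\frac{r^3}{3}(\cL+2\cH)=\frac{r^4}{6}\Big(\frac m{r^2}\Big)'' .
\label{eq:XW}
\end{equation}

\section{Self-energy, singularity type, and the Penrose diagram}
\label{sec:geometry}

Define the self-energy and the excess mass by
\begin{equation}
\cE=\int_0^\infty r^2\cH\,\dd r\in(0,\infty],
\qquad
\mu=M-\cE .
\end{equation}
The pole coefficient of Ref.~\cite{Imani} is $A_{-1}=-2\mu$, so pole cancellation means $\mu=0$. The function $F=rf$ obeys
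\begin{equation}
F''=6r+4r\cL>0,\qquad F(0^+)=-2\mu .
\label{eq:Fconvex}
\end{equation}
This convexity gives the three cases of Refs.~\cite{Hale,RTBH}. For $\mu<0$ there is one inner horizon $r_-$ and the singularity is \emph{timelike}. For $\mu>0$ there is none, and the singularity is spacelike and \emph{Schwarzschild-like}. For $\mu=0$ we have $f(0^+)=k-2Q\Em$. A black hole then exists exactly when $2Q\Em>k$, and we call its spacelike singularity \emph{marginal}. We put $r_-=0$ when $\mu\geq0$.

If $\cE$ is finite, then $r^3\cH\leq\int_0^rs^2\cH\,\dd s$, because $r^2\cH$ decreases with $r$. Together with Eq.~\eqref{eq:basic}, this gives
\begin{equation}
r^3\cH\to0,\qquad n\to\mu\qquad(r\to0^+).
\label{eq:nlimit}
\end{equation}

We need one further property. For $r_-<r<r_h$ let
\begin{equation}
T(r)=2\,\PV\!\int_r^\infty\frac{\dd s}{f(s)} .
\end{equation}
This function increases with $r$ and diverges logarithmically at $r_h$. For $\mu\geq0$ the limit $\tau_c=T(0)$ is finite, and its sign determines how the singularity bends in the Penrose diagram. It is positive for Schwarzschild--AdS \cite{Fidkowski}, but either sign occurs with scalar matter \cite{HHKS}. In causal NLED,
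\begin{equation}
\tau_c>0\qquad\text{for every black hole with }\mu\geq0 .
\label{eq:tauc}
\end{equation}
To see this, write $f$ in terms of $u=r^2$:
\begin{equation}
f=k+u-\frac{2\mu}{\sqrt u}-2\int_0^1x^2u\,\cH\Big(\frac{Q}{x^2u}\Big)\dd x .
\label{eq:concave}
\end{equation}
The second $u$-derivative of $u\cH(c/u)$ is $c^2\cH''/u^3>0$, so $f$ is strictly concave in $u$. It therefore lies below its tangent $\kappa(r^2-r_h^2)$, where $\kappa=f'(r_h)/(2r_h)$. The function and its tangent have the same sign, so $1/f>1/[\kappa(r^2-r_h^2)]$ on both sides of the horizon. The principal-value integral of the right-hand side over $(0,\infty)$ vanishes, which proves Eq.~\eqref{eq:tauc}.

\section{Weighted maximal hypersurfaces}
\label{sec:max}

\subsection{Exact solution of the maximization}

Let $a(r)>0$ be a smooth weight, bounded at large $r$. The effective potential is
\begin{equation}
U=-fw^2=-Fr^3a^2,\qquad w=r^2a .
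\label{eq:U}
\end{equation}
We anchor hypersurfaces at $t_L=t_R=\tau/2$ on the cutoff $r=R$. We admit all achronal Lipschitz graphs $\mathsf T(\mathsf X,\vartheta)$ in the Kruskal coordinates of the outer horizon, which cover $r>r_-$. No dependence on the angles $\vartheta$ is excluded. Following Refs.~\cite{Belin1,JMR}, let $\mathcal V_R(\tau)$ be the supremum of $\int a\,\dd V$, divided by the (regulated) area of the unit horizon section. Subtracting the static slice defines
\begin{equation}
\Delta C(\tau)=\lim_{R\to\infty}\Big[\mathcal V_R(\tau)-2\int_{r_h}^R\frac{w\,\dd r}{\sqrt f}\Big].
\end{equation}

Let $\mathcal I$ be the interval of values taken by $\sqrt U$ on $(r_-,r_h]$, and let $\Pinf=\sup\mathcal I$. For $P\in\mathcal I$, let $r_P$ be the largest radius with $U(r_P)=P^2$. Define
\begin{equation}
S(P)=2\,\PV\!\int_{r_P}^\infty\frac{\sqrt{P^2-U}-\sqrt{\max(-U,0)}}{f}\,\dd r ,
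\qquad S(0)=0 .
\label{eq:S}
\end{equation}
We will prove that
\begin{equation}
\boxed{\ \Delta C(\tau)=\sup_{P\in\mathcal I}\big[\,P|\tau|+S(P)\,\big].\ }
\label{eq:legendre}
\end{equation}
The bracket is the familiar value of a single extremal branch \cite{Carmi,JiangWangLiu}. Equation~\eqref{eq:legendre} says that maximizing it over an unconstrained $P$ solves the global problem. The upper bound uses a calibration, in the spirit of the Lorentzian flows of Refs.~\cite{HeadrickHubeny,Couch}.

\paragraph{Upper bound.}
Write the metric as $\Omega^2(-\dd\mathsf T^2+\dd\mathsf X^2)+r^2\dd\Omega_{k,2}^2$. The volume element of a graph is
\begin{equation*}
\Omega r^2\sqrt{1-(\partial_{\mathsf X}\mathsf T)^2-\Omega^2|\nabla_\vartheta\mathsf T|^2/r^2}.
\end{equation*}
Dropping the angular gradient increases it, so it suffices to bound each curve of fixed $\vartheta$. From left to right along such a curve, $\mathsf T+\mathsf X$ does not decrease and $\mathsf T-\mathsf X$ does not increase.

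If the curve enters neither interior, it passes through the bifurcation point and $r$ is monotonic on each side. Its volume is then at most that of the static slice. Otherwise, after a time reflection if necessary, it has a minimum radius $\rho$ at a point $t=t_0$ of the future interior. Set $P^2=\max_{[\rho,r_h]}U$ and, for $r\geq\rho$,
\begin{equation}
\psi=\frac{w^2}{P+\sqrt{P^2-U}}=\frac{\sqrt{P^2-U}-P}{f}>0 .
\end{equation}
To the right of this point we use the ingoing coordinate $v$, with $\dd v=\dd t+\dd r/f$. Both $\dot v$ and $2\dot r-f\dot v$ are nonnegative there. The inequality of arithmetic and geometric means gives
\begin{equation}
w\sqrt{\dot v\,(2\dot r-f\dot v)}
\leq\frac{w^2}{2\psi}\,\dot v+\frac\psi2\,(2\dot r-f\dot v)
=P\dot v+\psi\dot r .
\label{eq:calibration}
\end{equation}
The last expression is a total derivative. Its integral is $P(\tau/2-t_0)+\PV\!\int_\rho^R\sqrt{P^2-U}\,\dd r/f$. The left part of the curve obeys the same bound with $t_0\to-t_0$, so the total volume is at most
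\begin{equation}
P|\tau|+2\,\PV\!\int_\rho^R\frac{\sqrt{P^2-U}}{f}\,\dd r .
\label{eq:upper}
\end{equation}
Since $\rho\leq r_P$ and $f<0$ between these radii, replacing $\rho$ by $r_P$ can only increase this bound.

\paragraph{Lower bound.}
Take $\tau\geq0$ and $0<P\in\mathcal I$. From the right anchor, follow the spacelike curve $\dd v/\dd r=\psi/\sqrt{P^2-U}$ inward. It saturates Eq.~\eqref{eq:calibration}. Inside the horizon it obeys $\dd t/\dd r=-P/(f\sqrt{P^2-U})>0$, so $t$ decreases from $+\infty$ as we move inward.

Suppose it reaches $t=0$ at some $\rho>r_P$. Joining it to its mirror image there gives a hypersurface whose volume is exactly \eqref{eq:upper}. If it does not, it reaches $r_P$ at a finite $t\geq0$. We then join it to its mirror image by a segment of $r=r_P$, which also saturates Eq.~\eqref{eq:calibration}. In both cases the volume is at least \eqref{eq:upper} with $\rho=r_P$. For $P=0$ we use the two slices $t=\tau/2$, which meet at the bifurcation surface.

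The two bounds prove Eq.~\eqref{eq:legendre} with the integral \eqref{eq:S} cut off at $R$. That integral increases with $R$, so the limit $R\to\infty$ commutes with the supremum. This completes the proof.

When $U$ attains its supremum, $\mathcal I$ is compact. Moreover, $S$ is left-continuous, tends to zero with $P$, and can only jump downward. At any cutoff the supremum is therefore attained. A maximizing curve is a geodesic of the two-dimensional Lorentzian metric $w^2(-f\dd v^2+2\dd v\dd r)$, and hence a smooth extremal hypersurface. In this case our definition agrees with choosing the largest extremal branch, with both signs of the momentum allowed.

\subsection{Large momenta}

Fix $\eta\in(r_-,r_h)$. There is a constant $K$, depending only on $f$ and $a$ in the region $r\geq\eta$, such that for $P>0$
\begin{equation}
P\,T(r_P)-K(1+P^{2/3})\ \leq\ S(P)\ \leq\ P\,T(\eta)+K(1+P^{2/3}).
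\label{eq:Sbounds}
\end{equation}
Indeed, the integrand of Eq.~\eqref{eq:S} differs from $P/f$ by at most $\min(P/|f|,\,w/\sqrt{|f|})$. At large $r$ this is $O(\min(P/r^2,r))$, so its integral over $r>\eta$ is $O(1+P^{2/3})$. For $r_P<r<\eta$ the integrand lies between $P/f$ and zero. This proves both bounds when $r_P\leq\eta$. When $r_P>\eta$, we also use that $P[T(r_P)-T(\eta)]$ is bounded, since $P=O(\sqrt{r_h-r_P})$.

If $\Pinf$ is finite, the upper bound shows that $\Delta C$ is finite. An infinite $\Pinf$ requires $\mu\geq0$, because otherwise $U$ is continuous on $[r_-,r_h]$. Then $T(r_P)\geq\tau_c>0$, and the lower bound gives $S(P)\to\infty$. Thus
\begin{equation}
\Pinf<\infty:\ \ \Delta C(\tau)<\infty\ \text{ for all }\tau,
\qquad
\Pinf=\infty:\ \ \Delta C(\tau)=\infty\ \text{ for all }\tau .
\label{eq:finite}
\end{equation}

We will also use families of backgrounds or weights with the following properties. The metrics converge to a black hole with $\mu\geq0$, and $K$ can be chosen uniformly for each fixed $\eta$. The value $\Pinf$ is attained, at $r_f=r_{\Pinf}$, and
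\begin{equation}
\Pinf\to\infty,\qquad\liminf T(r_f)\geq\tau_c ,
\label{eq:hyp}
\end{equation}
where $\tau_c$ belongs to the limiting black hole. Then, uniformly in time,
\begin{equation}
\boxed{\ \frac{\Delta C(\tau)}{\Pinf\,(|\tau|+\tau_c)}\to1,
\qquad
\frac{\Delta C'(\tau)}{\Pinf}\to1\quad(\tau>0).\ }
\label{eq:universal}
\end{equation}
Here and below the prime on $\Delta C$ denotes the right derivative.

To prove this, fix $0<\delta<1$ and choose $\eta$ so that the limiting value of $T(\eta)$ is below $(1+\delta/2)\tau_c$. Equation~\eqref{eq:Sbounds} gives $S(\Pinf)\geq\Pinf(\tau_c-o(1))$. It also gives $S(P)\leq(1+\delta/2)\tau_cP+o(\Pinf)$ uniformly in $P$. Because $\tau_c>0$, the momenta $P\leq(1-\delta)\Pinf$ eventually lose to $\Pinf$ in Eq.~\eqref{eq:legendre}, at every $\tau$. The slope for $\tau>0$ then lies between $(1-\delta)\Pinf$ and $\Pinf$. The same two estimates bound the value of $\Delta C$, and letting $\delta\to0$ proves Eq.~\eqref{eq:universal}.

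\subsection{Growth rate and exchange of branches}

Suppose that $\Pinf<\infty$. Equation~\eqref{eq:legendre} shows that $\Delta C$ is even and convex, and that
\begin{equation}
0\leq\Delta C'(\tau)\leq\Pinf\quad(\tau\geq0),
\qquad
\lim_{\tau\to\infty}\Delta C'(\tau)=\Pinf .
\label{eq:rate}
\end{equation}
For the unweighted volume, monotonicity of the rate was shown in Ref.~\cite{Couch}.

The formula also gives a sufficient condition for branches to exchange dominance. Assume that $U$ has a valley at some $r_1\in(r_-,r_h)$, in the sense that
\begin{equation}
U(r_1)<P_1^2\equiv\max_{[r_1,r_h]}U<\Pinf^2 .
\label{eq:valley}
\end{equation}
For $P>P_1$ we have $r_P<r_1$. Hence $S$ jumps downward at $P_1$ by at least $2\int_{r_1}^{r_{P_1}}\sqrt{P_1^2-U}\,\dd r/|f|>0$. On a bounded time interval, the momenta in some range $(P_1,P_1+\delta)$ therefore lose to $P_1$ by a fixed margin. At a point of differentiability with $\tau>0$, the slope equals the limit of any maximizing sequence of momenta, so it omits this range. The slope is monotonic, odd in $\tau$ where it is defined, and eventually exceeds $(P_1+\Pinf)/2$. It must therefore jump at some finite $\tau_*\geq0$.

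\section{Weights that resolve the singularity}
\label{sec:weights}

If $\cE=\infty$, every singularity is timelike and every complexity is finite. The question is therefore nontrivial only for $\cE<\infty$, which we assume in Sections~\ref{sec:matter}, \ref{sec:traceweyl} and \ref{sec:critical}.

\subsection{A sharp criterion for matter weights}
\label{sec:matter}

By a matter weight we mean a smooth positive function of $D$, $E$ and $\cH$. Examples are $1+\alpha\cL$ and $1+\alpha X_T$, with $\alpha>0$. Exactly one of the following holds.
\begin{itemize}
\item[(i)] The ratio $a/D^{3/4}$ is unbounded as $D\to\infty$. Then $\Delta C$ is finite for every timelike singularity, and infinite at all times for every Schwarzschild-like singularity.
\item[(ii)] The ratio is bounded. Then $\Delta C$ is always finite. Moreover, whenever $2Q\Em>k$, there are three black holes with timelike, marginal and Schwarzschild-like singularities that have the same $M$, the same $Q$ and the same $\Delta C(\tau)$ for all $\tau$. They belong to arbitrarily small causal deformations of the theory at strong fields.
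\end{itemize}
The finiteness statements follow from Eqs.~\eqref{eq:U} and \eqref{eq:finite}, because $-F\to2\mu$ and $r^3a^2=Q^{3/2}(a/D^{3/4})^2$. The threshold agrees with the power counting of the potential in Ref.~\cite{Imani}.

It remains to construct the three black holes. Start from the marginal one. Since $F\to0$ and $r^3a^2$ is bounded, we can choose $\eta$ with $U<\Pinf^2/2$ on $(0,\eta]$. The inequality $E'<E/D$ is strict on some interval of $D>Q/\eta^2$, since otherwise $E\propto D$ at large $D$ and $\cE=\infty$. Let $\phi\geq0$ be a nonzero smooth function with compact support in that interval, and replace
\begin{equation}
\cH\ \longrightarrow\ \cH+\delta\,\phi(D)
\end{equation}
at fixed $M$ and $Q$. For small $|\delta|$, Eq.~\eqref{eq:causal} still holds. The metric and weight do not change for $r\geq\eta$. For $r<\eta$, the functions $F$ and $r^3a^2$ change uniformly by $O(\delta)$, so $U$ stays below $\Pinf^2$ there. Thus $\mathcal I$, $r_P$ and $S$ are unchanged, and so is $\Delta C$. The excess mass, however, becomes
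\begin{equation}
\mu=-\delta\int_0^\infty r^2\phi(Q/r^2)\,\dd r ,
\end{equation}
which is negative, zero or positive according to our choice of $\delta$.

The GBI Lagrangian is bounded, so its weight belongs to class (ii). The change of its potential from $0^+$ to $0^-$ does not allow its complexity to determine the singularity type. More generally, a matter weight can detect the transition only by becoming infinite on one side of it.

\subsection{The stress-trace and Weyl weights}
\label{sec:traceweyl}

For $a=1+\alpha X_T$ and $a=1+\alpha X_W$, with any $\alpha>0$, the complexity behaves as follows in every causal theory with finite self-energy.
\begin{center}
\begin{tabular}{lccc}
\toprule
Weight & Timelike & Marginal & Schwarzschild-like\\
\midrule
Stress trace & finite & finite if and only if $\Em<\infty$ & infinite\\
Weyl & finite & infinite & infinite\\
\bottomrule
\end{tabular}
\end{center}
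No asymptotic form of $\cH$ is assumed. By Eq.~\eqref{eq:finite}, we only have to decide whether $U$ is bounded when $\mu\geq0$.

For the trace, Eq.~\eqref{eq:XT} gives $(\cH/D^2)'=-X_T/(2D^3)$, and Eq.~\eqref{eq:nlimit} gives $\cH/D^2\to0$. Therefore
\begin{equation}
\frac{\cH}{D}=\frac D2\int_D^\infty\frac{X_T(x)}{x^3}\,\dd x\leq\frac12\sup_{x\geq D}\frac{X_T(x)}{x}.
\end{equation}
Combining this with $X_T\leq2\cH$, we find $\limsup X_T/D=2\Em>0$. The trace weight thus belongs to class (i). At $\mu=0$ we have $\limsup_{r\to0}w=2\alpha Q\Em$ and $-f\to2Q\Em-k>0$, so $U$ is bounded exactly when $\Em$ is finite.

For the Weyl weight, $\sqrt U\geq48\alpha\sqrt{-f}\,n^2/r^4$, and $-f$ is bounded away from zero near $r=0$. A bounded $U$ would require $n=O(r^2)$. This is impossible for $\mu>0$ by Eq.~\eqref{eq:nlimit}. For $\mu=0$, it would imply $(m/r^2)''=O(r^{-2})$ by Eq.~\eqref{eq:XW}, and so $m=O(r^2\log(1/r))$. But $m\geq r^3\cH$, which exceeds a positive multiple of $r$ near the origin. Hence $U$ is unbounded in both cases.

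\subsection{A finite order parameter}

An infinite observable does not say how far a black hole lies from the transition. Following the idea of regulating the Weyl weight \cite{JMR}, we take
\begin{equation}
a_\epsilon=1+\frac{\alpha X_W}{1+\epsilon X_W},\qquad\epsilon>0 .
\end{equation}
This weight is positive and bounded. Its complexity $\Delta C_\epsilon$ is finite in every phase and is attained on an extremal hypersurface at any cutoff. For every causal theory, every $k$ and every nonextremal black hole,
\begin{equation}
\boxed{\ \lim_{\epsilon\to0}\ \epsilon^{3/4}\,\Delta C_\epsilon'(\tau)=\frac{3\alpha}{\sqrt2}\,\max(M-\cE,0),
\qquad\text{uniformly in }\tau>0.\ }
\label{eq:order}
\end{equation}

For $\mu<0$, the value $\Pinf(\epsilon)$ is bounded by that of the unregulated weight, so Eq.~\eqref{eq:rate} gives the result. For $\mu\geq0$, set $y=\epsilon X_W$ and use $r^{3/2}X_W^{1/4}=48^{1/4}|n|^{1/2}$. Inside the horizon this gives the exact identity
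\begin{equation}
\epsilon^{3/4}\sqrt U=\epsilon^{3/4}r^{3/2}\sqrt{-F}+48^{1/4}\alpha\sqrt{|Fn|}\;\frac{y^{3/4}}{1+y}.
\end{equation}
As $\epsilon\to0$, the first term vanishes uniformly. The second vanishes uniformly on $[\eta,r_h]$ for each $\eta>0$. Near the origin $\sqrt{|Fn|}\to\sqrt2\,\mu$, and the last factor has its maximum $3^{3/4}/4$ at $y=3$. When $\mu>0$, this maximum is reached at a radius that tends to zero. Since $48^{1/4}3^{3/4}=6$, we obtain
\begin{equation}
\epsilon^{3/4}\Pinf(\epsilon)\to\frac{3\alpha\mu}{\sqrt2}\qquad(\mu\geq0).
\end{equation}
The weights increase to $1+\alpha X_W$, so $\Pinf(\epsilon)\to\infty$ by Section~\ref{sec:traceweyl}, also for $\mu=0$. They are uniformly bounded on $r\geq\eta$, and $T(r_f)\geq\tau_c$. Thus Eq.~\eqref{eq:universal} applies and proves Eq.~\eqref{eq:order}.

The exponent $3/4$ is the one known from late-time calculations \cite{JMR,JiangLiu}. Equation~\eqref{eq:order} identifies its coefficient for all causal theories and shows that the law holds at every positive time. The argument also separates all three types. As $\epsilon\to0$, the rate stays bounded for a timelike singularity, diverges more slowly than $\epsilon^{-3/4}$ for a marginal one, and diverges as $\epsilon^{-3/4}$ for a Schwarzschild-like one.

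\section{Complexity near pole cancellation}
\label{sec:critical}

We now return to the unregulated weights. We fix the theory and a charge with $2Q\Em>k$, and let $\mu\to0^-$ by increasing the mass. Then $F=F|_{\mu=0}+2|\mu|$ and $r_-\to0$. All complexities are finite on this side of the transition.

\subsection{Universal time dependence}

Equation~\eqref{eq:universal} holds in this limit for the Weyl weight in every causal theory, and for the trace weight whenever $\Em=\infty$. To prove this we check Eq.~\eqref{eq:hyp}. The potential converges pointwise to the unbounded marginal potential and stays bounded on each $[\eta,r_h]$. Hence $\Pinf\to\infty$ and $r_f\to0$.

The remaining point is that $T$ diverges to $-\infty$ at the inner horizon, so $r_f$ must not be too close to $r_-$. Below, $c$ and $c_i$ are positive constants independent of $\mu$ and of small $\eta$. Convexity of $F$, with $|F'(r_-)|=O(r_-^{-2})$, gives
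\begin{equation}
c\,(r-r_-)\leq|F(r)|\leq c_1r_-^{-2}(r-r_-),\qquad r_-<r<\eta .
\end{equation}
The first bound uses the chord to a fixed interior radius, and the second uses the tangent at $r_-$. Both weights are $O(r^{-6})$, so $U\leq c_2|F|r^{-9}$. Since eventually $U(r_f)\geq1$, it follows that $r_f-r_-\geq c_3r_-^{11}$. Therefore
\begin{equation}
T(\eta)-T(r_f)=2\int_{r_f}^\eta\frac{r\,\dd r}{|F|}
\leq\frac2c\Big[\eta+r_-\log\frac{\eta}{c_3r_-^{11}}\Big]\longrightarrow\frac{2\eta}{c}.
\end{equation}
Letting $\eta\to0$ proves Eq.~\eqref{eq:hyp}.

Close to the transition, the complexity therefore has a cusp at $\tau=0$, and the time-symmetric slice is not maximal even there. The outer branch used in the early-time analysis of Ref.~\cite{Imani} does not dominate at any time in this regime. The ratio $\Delta C(0)/\Delta C'(0)$ tends to $\tau_c$, and so measures the bending of the marginal singularity.

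\subsection{Exponents and amplitudes}

Suppose now that $\cH\sim h_0D^\nu$ at large $D$. Causality and finite self-energy require $1\leq\nu<3/2$; our $\nu$ is twice the index of Ref.~\cite{RTBH}. Each value is realized by $\cH=[(1+\lambda D^2)^{\nu/2}-1]/(\nu\lambda)$, and GBI has $\nu=1$. Define
\begin{equation}
\sigma=3-2\nu,\qquad
\beta=\frac{2h_0Q^\nu}{\sigma},\qquad
b=\begin{cases}\beta-k,&\nu=1,\\ \beta,&\nu>1,\end{cases}
\qquad
\theta=\frac{\nu(2\nu-1)\beta}{3b}.
\end{equation}
Because $E$ is monotonic, the asymptotic form of $\cH$ may be differentiated, giving $DE/\cH\to\nu$. In terms of $z=2|\mu|/(br^\sigma)$, Eqs.~\eqref{eq:metric}--\eqref{eq:XW} become
\begin{equation}
\begin{gathered}
-f=b\,r^{\sigma-1}\,[1-z+o(1)],\qquad
n=\tfrac12b\,r^\sigma\,[\theta-z+o(1)],\\
r^2X_T=(2-\nu)\sigma\beta\,r^{\sigma-1}[1+o(1)].
\end{gathered}
\end{equation}
The errors vanish as $r\to0$, uniformly in $\mu$, and $z\leq1+o(1)$ between the horizons. In that region,
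\begin{equation}
\begin{aligned}
\sqrt{U_W}&=12\alpha\,b^{5/2}\,r^{3-5\nu}\big[(z-\theta)^2\sqrt{|1-z|}+o(1)\big],\\
\sqrt{U_T}&=(2-\nu)\sigma\alpha\,b^{3/2}\,r^{3-3\nu}\big[\sqrt{|1-z|}+o(1)\big]\qquad(\nu>1).
\end{aligned}
\end{equation}
The region $r\geq\eta$ gives only a bounded contribution. Expressing $r$ through $z$ and maximizing, we find
\begin{align}
\Pinf^W&\sim12\alpha\,b^{5/2}\Big(\frac b{2|\mu|}\Big)^{\zeta_W}\max_{0\leq z\leq1}z^{\zeta_W}(z-\theta)^2\sqrt{1-z},
\label{eq:PW}\\
\Pinf^T&\sim(2-\nu)\sigma\alpha\,b^{3/2}\Big(\frac b{2|\mu|}\Big)^{\zeta_T}\max_{0\leq z\leq1}z^{\zeta_T}\sqrt{1-z}\qquad(\nu>1),
\end{align}
where
\begin{equation}
\boxed{\ \zeta_W=\frac{5\nu-3}{3-2\nu},\qquad\zeta_T=\frac{3(\nu-1)}{3-2\nu},\qquad\zeta_W=2+3\zeta_T.\ }
\label{eq:exponents}
\end{equation}
For $\nu=1$ the trace rate stays bounded, since $r^2X_T$ and $-f$ are bounded between the horizons. This agrees with $\zeta_T=0$.

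By Eq.~\eqref{eq:universal}, the divergent laws describe the growth rate at every positive time. The exponents are independent of $k$, $Q$ and $\alpha$. Either one determines $\nu$, and hence the behavior $-f\propto r^{2-2\nu}$ at the marginal singularity.

For GBI theory, $\beta=2q/\sqrt\lambda$, where $q=\ee^{-\gamma/2}Q$ is the dressed charge. In the planar case $\theta=1/3$, and the maximum in Eq.~\eqref{eq:PW} lies at $z=(29+\sqrt{409})/54$. This gives
\begin{equation}
\Delta C_W'(\tau)\sim c_W\,\frac{\alpha\,\beta^{9/2}}{A_{-1}^2},\qquad c_W\simeq0.991,\qquad A_{-1}\to0^+ .
\end{equation}

\subsection{The stress-trace endpoint in GBI theory}

At GBI pole cancellation, Ref.~\cite{Imani} found $U_T=P_0^2-c_Tr^2+O(r^4)$ with $P_0=\alpha\beta\sqrt b$, and left open whether this endpoint dominates. We can decide this for both backgrounds studied there. They have $r_h=1$, $\lambda=0.1$ and $(k,q,\alpha)\simeq(0,\,0.41407,\,0.2)$ or $(1,\,0.67909,\,0.1)$. We list numbers in this order.

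With $u=r^2$ and $\Sigma=\sqrt{u^2+\lambda q^2}$, we have
\begin{equation}
w=u+\frac{2\alpha}{\lambda}\frac{(\Sigma-u)^2}{\Sigma}\leq u+\frac{\alpha\lambda q^4}{2u^3},
\qquad
\frac{\dd^2w}{\dd u^2}=\frac{6\alpha\lambda q^4}{\Sigma^5}>0 .
\label{eq:wbound}
\end{equation}
The concavity of $f$ in $u$ gives the chord and tangent bounds
\begin{equation}
\tfrac12(k+3-q^2)(1-u)\leq-f\leq b\,(1-u),\qquad0\leq u\leq1,
\label{eq:fbound}
\end{equation}
where we used $f'(1)=k+3-2\cH\geq k+3-q^2$.

In both backgrounds $w(0)=\alpha\beta>0.429$, and $w\leq u+0.017$ for $u\geq0.4$. Convexity then implies $w<w(0)$ for $0<u\leq0.4$, with negative initial slope, so that $c_T>0$. For $u\geq0.4$ we use $u\sqrt{1-u}<0.385$ to get $\sqrt{U_T/b}<0.402<\alpha\beta$. Thus $U_T<P_0^2$ throughout the interior, and Eq.~\eqref{eq:rate} gives
\begin{equation}
\lim_{\tau\to\infty}\Delta C_T'(\tau)=P_0\simeq0.848,\ \ 0.780 .
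\end{equation}
The singular endpoint therefore controls the late-time growth in both cases.

Equations~\eqref{eq:wbound} and \eqref{eq:fbound} also give $\sqrt{U_T}<0.38,\ 0.501$ at $u=1/4$, and $\sqrt{U_T}>0.45,\ 0.511$ at $u=2/3$. Condition~\eqref{eq:valley} holds with $r_1=1/2$. Hence the dominant branch changes at some finite $\tau_*\geq0$, with a jump in the growth rate.

Finally, lowering the mass changes the potential by exactly $-2|\mu|w^2/r$. The maximum stays near the origin, where
\begin{equation*}
U_T=P_0^2-\Big(c_Tr^2+\frac{2|\mu|\alpha^2\beta^2}{r}\Big)\big[1+O(r^2)\big].
\end{equation*}
Its position obeys $r^3\sim|\mu|\alpha^2\beta^2/c_T$, so
\begin{equation}
P_0^2-\Pinf^2\sim3\,c_T^{1/3}\big(\alpha^2\beta^2|\mu|\big)^{2/3},\qquad\mu\to0^- .
\end{equation}
The late-time rate reaches $P_0$ with infinite slope, and the complexity is infinite for every $\mu>0$.

\section{Conclusions}
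\label{sec:conclusion}

We determined which weighted volumes identify the singularity of an electric AdS black hole in causal NLED. The analysis rests on an exact solution of the maximization and on the convexity properties that causality imposes on the metric. In particular, causality makes every spacelike singularity bend inward, which is why our results hold from $\tau=0$ onward.

A sign change of the effective potential is not sufficient for detection. A matter weight detects the transition exactly when $a/D^{3/4}$ is unbounded. The stress trace passes this test in every theory with finite self-energy, while the GBI Lagrangian fails it. The bounded Weyl weight gives finite observables in all phases, and its limiting growth rate measures $\max(M-\cE,0)$. On the timelike side, the critical exponents determine the strong-field power of the theory. In self-dual theories the metric depends only on the duality-invariant charge \cite{RTBH}, so the trace and Weyl results also hold for dyons.

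Our results concern classical static solutions, and observables in which the same weight selects the hypersurface and is evaluated on it. The limits $\epsilon\to0$ and $\mu\to0^-$ involve arbitrarily large curvatures, so corrections to Einstein gravity will eventually cut off the scaling laws. We proved that the exchange time $\tau_*$ is finite in the two GBI examples, but did not evaluate it. It would be useful to know whether a similar order parameter exists when scalar hair destroys the inner horizon, or when the black hole forms dynamically.

\end{document}
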